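\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

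\title{A Short Quantitative Derivation of the\\ Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benedikter, de Oliveira and Schlein that the many-body evolution of a correlated coherent state follows the time-dependent Gross-Pitaevskii equation, with an error of order $N^{-1/2}$ in the one-particle reduced density. The assumptions and the conclusion are unchanged. The energy is estimated by completing two squares. The dynamics enters through a single commutator, which shows that a solution of the linearized Gross-Pitaevskii equation defines an almost conserved many-body observable. The theorem follows by applying this to the two solutions generated by phase rotations and by time translations.
\end{abstract}

\section{Introduction and main results}

When a dilute Bose gas is cooled in a trap and then released, almost all of its particles continue to share one orbital, and this orbital solves a cubic Schr\"odinger equation. Benedikter, de Oliveira and Schlein \cite{BOS} proved this statement, with an explicit rate, for a class of correlated initial states in the Fock space. The purpose of this paper is to give a short and self-contained proof of their theorem.

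\bigskip

{\it The model.} On the Fock space $\cF=\bigoplus_{n\ge0}L^2_s(\bR^{3n})$ we consider the number of particles $\cN=\int dx\,a_x^*a_x$ and the Hamiltonian
\begin{equation}\label{eq:H}
\cH_N=\int dx\,\nabla_xa_x^*\nabla_xa_x+\frac12\int dxdy\,V_N(x-y)\,a_x^*a_y^*a_ya_x ,
\end{equation}
where $V_N=N^2V(N\cdot)$ and $V\geq0$ is radial. Let $f=1-w$ solve
\begin{equation}\label{eq:scat}
\Big(-\Delta+\frac12V\Big)f=0,\qquad f(x)\to1\quad\text{as }|x|\to\infty .
\end{equation}
The scattering length $a_0$ is defined by $8\pi a_0=\int Vf$. The Gross-Pitaevskii equation and its conserved energy are
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=-\Delta\ph_t+8\pi a_0|\ph_t|^2\ph_t,\qquad
\cE(\ph)=\|\nabla\ph\|_2^2+4\pi a_0\|\ph\|_4^4 .
\end{equation}
The one-particle reduced density of $\Psi\in\cF$ is the operator with kernel $\av{\Psi,a_y^*a_x\Psi}/\av{\Psi,\cN\Psi}$.

\bigskip

{\it The coherent states approach.} Equation \eqref{eq:GP} was first derived from the many-body dynamics by Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2}, and later, with a counting method, by Pickl \cite{P}. The work \cite{BOS} builds on the coherent states approach of \cite{H,GV,RS}. Its initial data have the form $W(\sqrt N\ph)T(k_0)\psi$, with the Weyl operator $W(g)=e^{a^*(g)-a(g)}$, the Bogoliubov transformation
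\begin{equation}\label{eq:T}
T(k)=\exp\Big(\frac12\int dxdy\,\big(k(x,y)a_x^*a_y^*-\ol k(x,y)a_xa_y\big)\Big)
\end{equation}
and the correlation kernel
\begin{equation}\label{eq:k0}
k_0(x,y)=-Nw(N(x-y))\ph(x)\ph(y).
\end{equation}
The proof in \cite{BOS} conjugates the evolution with time-dependent versions of $W$ and $T$. Most of the work consists in normal ordering the resulting generator and estimating it term by term, together with its time derivative and its commutator with $\cN$. Brennecke and Schlein \cite{BS} extended this method to states with exactly $N$ particles; a norm approximation was obtained in \cite{COS}.

\bigskip

{\it Renormalized observables.} The simplest earlier derivation with optimal rate that we know, and the one closest to ours, is due to Brennecke and Kroschinsky \cite{BK}; see \cite{TV} for a recent extension to three-body interactions. It concerns $N$-particle data and compactly supported $V\in L^1$, so that neither of the theorems in \cite{BOS} and \cite{BK} contains the other. Using ideas of Brooks \cite{Br}, the authors of \cite{BK} avoid the conjugation. They add pair terms to the energy and to the number of excitations, compare the energy with a renormalized Hamiltonian built from fields orthogonal to the condensate, and apply Gronwall's lemma along the Schr\"odinger evolution itself. We take from \cite{BK} the general form of the Gronwall functional, the cutoff in the correlation kernel and the renormalized kinetic energy.

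\bigskip

{\it Two squares and one commutator.} Two observations remove most of the remaining work. Put $u=\sqrt N\ph_t$ and $b_x=a_x-u(x)$, and let $\omega$ be a truncation of $w(N\cdot)$.

The first observation is that the interaction should be measured by the pair field
\[
d_{xy}=a_xa_y-(1-\omega(x-y))u(x)u(y).
\]
Completing the square in $d_{xy}$ absorbs the cubic and quartic parts of $\cH_N$ exactly, so they never have to be expanded. This is the Fock space version of a square used for ground states by Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, following Brietzke, Fournais and Solovej \cite{BFS}. In \cite{NNRT} the square is dropped to obtain a lower bound. We keep it, because it also controls every singular term in the equations of motion. Since $d_{xy}$ commutes with the fields $b_z$, these terms need no further normal ordering.

The second observation is that the corrections to the energy and to the number of excitations are two instances of one observable, namely the real part of
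\[
A_v=2\int dx\,\ol v(x)\,b_x-2\int dxdy\,\omega(x-y)\,\ol v(x)\ol u(y)\,b_xb_y .
\]
This observable is almost conserved when $-iv$ solves the equation for $u$ linearized around $u$. Time translations and phase rotations provide two such solutions, $v=i\dot u$ and $v=u$. Up to constants, $\cH_N-\Re A_{i\dot u}$ measures the energy of the fluctuations and $\cN-\Re A_u$ measures their number. As $\cH_N$ and $\cN$ are conserved, the only commutator to compute is $[A_v,\cH_N]$, and $A_v$ contains only annihilation operators. The result, \eqref{eq:five} below, has five terms. Each is bounded by the Cauchy-Schwarz inequality.

In particular we need no fluctuation dynamics, no projections onto the orthogonal complement of the condensate and no $N$-dependent modification of \eqref{eq:GP}. The operator $T(k_0)$ appears only at time zero, where the statement requires it.

\bigskip

{\it The main theorem.} The following is \cite[Theorem 1.1]{BOS}.

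\begin{thm}\label{thm:main}
Suppose that $V\ge0$ is radial with $\int dx\,(1+|x|^6)(V+V^3)<\infty$, and that $\ph\in H^4(\bR^3)$ has $\|\ph\|_2=1$. Let $\psi\in\cF$ be a unit vector, which may depend on $N$, with
\begin{equation}\label{eq:ass}
\av{\psi,\cN\psi},\quad \frac1N\av{\psi,\cN^2\psi},\quad\av{\psi,\cH_N\psi}\ \le D .
\end{equation}
Write $\Gamma^{(1)}_{N,t}$ for the one-particle reduced density of $e^{-i\cH_Nt}W(\sqrt N\ph)T(k_0)\psi$, and $\ph_t$ for the solution of \eqref{eq:GP} with $\ph_0=\ph$. Then, for all $t\in\bR$ and $N\in\bN$,
\begin{equation}\label{eq:main}
\tr\Big|\Gamma^{(1)}_{N,t}-|\ph_t\rangle\langle\ph_t|\Big|\le\frac{C\exp(c_1\exp(c_2|t|))}{N^{1/2}},
\end{equation}
where $C,c_1,c_2>0$ depend only on $V$, $\|\ph\|_{H^4}$ and $D$.
\end{thm}

{\it Remarks.}
\begin{itemize}
\item[(i)] Our estimates use the integrability of $V$ only through the finiteness of $\int(1+|x|)V$ and $\int(1+|x|^3)V^2$. Both follow from the assumption, since $V^2\le V+V^3$.
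\item[(ii)] As in \cite{BOS}, the double exponential comes from the bound on $\|\ph_t\|_{H^4}$. A bound on this norm that is uniform in time gives $Ce^{c|t|}N^{-1/2}$ in \eqref{eq:main}; see \eqref{eq:gron}.
\item[(iii)] No result of \cite{BOS} or of the later derivations is used. Apart from elementary properties of Fock space and Schr\"odinger operators, the external inputs are the existence of the scattering solution and the three standard facts on the cubic Schr\"odinger equation stated in Appendix \ref{app:GP}.
\end{itemize}

\section{Fock space operators}

We regard $x\mapsto a_x\Psi$ as an element of $L^2(\bR^3;\cF)$, with $(a_x\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(x,\cdot)$. Its norm is $\|\cN^{1/2}\Psi\|$. We set $a(g)=\int dx\,\ol g(x)a_x$. For a kernel $m$ we write $m_x=m(x,\cdot)$, and $\|m\|_\op\le\|m\|_2$ denotes the norm of the associated integral operator. Cauchy-Schwarz and the relation $[a(g),a^*(g)]=\|g\|_2^2$ give
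\begin{equation}\label{eq:a}
\begin{gathered}
\|a(g)\Psi\|\le\|g\|_2\|\cN^{1/2}\Psi\|,\qquad
\|a^*(g)\Psi\|^2=\|a(g)\Psi\|^2+\|g\|_2^2\|\Psi\|^2,\\
\int dx\,\|a(m_x)\Psi\|^2\le\|m\|_\op^2\|\cN^{1/2}\Psi\|^2 .
\end{gathered}
\end{equation}

Let $\cD$ be the space of vectors with finitely many non-zero components, each of them in $H^2$. Since $V_N\in L^2(\bR^3)$, the domain of $\cH_N$ in each sector is $H^2$, and so $e^{-i\cH_Nt}$ preserves $\cD$. The space $\cD$ is dense in $\cQ=D(\cH_N^{1/2})\cap D(\cN)$ with respect to the norm $\|(\cH_N+\cN^2+1)^{1/2}\Psi\|$, which is conserved by the evolution.

The Weyl operators are unitary, preserve $D(\cN)$ and satisfy $W^*(g)a_xW(g)=a_x+g(x)$. For symmetric $k\in L^2(\bR^6)$, the exponent $S$ in \eqref{eq:T} is essentially skew-adjoint on the vectors with finitely many particles, and
\begin{equation}\label{eq:S}
[a_x,S]=a^*(k_x),\qquad[a_x^*,S]=a(k_x).
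\end{equation}
We include the proof of the following well-known bound.

\begin{lemma}\label{lm:T}
For $j\in\bN$ and $|s|\le1$ we have $\|(\cN+1)^{j/2}e^{sS}\zeta\|\le e^{3^j\|k\|_2}\|(\cN+1)^{j/2}\zeta\|$.
\end{lemma}

\begin{proof}
The bounded function $g(n)=\min(n+1,\ell)^j$ satisfies $0\le g(n+2)-g(n)\le3^jg(n)/(n+1)$. The operator $S$ only connects sectors with $n$ and $n+2$ particles, with norm at most $(n+1)\|k\|_2$. Hence $\pm[g(\cN),S]\le2\cdot3^j\|k\|_2\,g(\cN)$. Apply Gronwall's lemma to $\av{e^{sS}\zeta,g(\cN)e^{sS}\zeta}$ and let $\ell\to\infty$.
\end{proof}

\section{Construction of the almost conserved observables}

From now on $V$ and $\ph$ are as in Theorem \ref{thm:main}. Constants $C,K$ depend only on $V$ and $\|\ph\|_{H^4}$. The next statement is standard; its proof is recalled in Appendix \ref{app:GP}.

\begin{proposition}\label{prop:GP}
Equation \eqref{eq:GP} has a unique solution in $C(\bR;H^4)$ with $\ph_0=\ph$. It satisfies $\|\ph_t\|_2=1$, $\cE(\ph_t)=\cE(\ph)$ and $\|\ph_t\|_{H^4}\le Ce^{K|t|}$.
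\end{proposition}

We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le C\|\ph_t\|_{H^4}^p\,Y$ with a numerical exponent $p$. Let $u=u_t=\sqrt N\ph_t$ and $\kappa=8\pi a_0/N$, so that $i\dot u=-\Delta u+\kappa|u|^2u$. Throughout, $v$ stands for either of the functions
\[
v=u,\qquad v=i\dot u .
\]
The equation for $u$ and its time derivative show that both belong to $C(\bR;H^2)\cap C^1(\bR;L^2)$ and satisfy
\begin{equation}\label{eq:lin}
i\dot v=-\Delta v+2\kappa|u|^2v-\kappa u^2\,\ol v,\qquad
\|v\|_\infty+\|v\|_{H^2}+\|\dot v\|_2\lesssim\sqrt N .
\end{equation}

Fix a smooth radial function $0\le\chi_1\le1$ which equals one for $|x|\le1$ and vanishes for $|x|\ge2$. For a radius $r\in(0,1]$ we set $\chi=\chi_1(\cdot/r)$, $w_N=w(N\cdot)$ and
\[
\omega=\chi w_N,\qquad U=V_N(1-\omega),\qquad Rh=U*h-\kappa h .
\]
Thus $0\le U\le V_N$ and $\|V_N\|_1=\|V\|_1/N$. When $V_N$, $U$ or $\omega$ multiplies a function of $(x,y)$, it is evaluated at $x-y$. On such functions $\Delta$ means $\Delta_x+\Delta_y$. We define the symmetric kernels
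\[
\eta=-\omega\,u\otimes u,\qquad\sigma_v=v\otimes u+u\otimes v,\qquad m_v=-\omega\,\sigma_v .
\]
Note that $m_u=2\eta$. The following one- and two-body estimates are proved in Appendix \ref{app:ker}.

\begin{lemma}\label{lm:ker}
One can fix $r$, depending only on $V$ and $\|\ph\|_{H^4}$, such that $\|\eta\|_2\le1/4$ for all $t$ and $N$. With this choice:
\begin{itemize}
\item[(i)] $\|Rh\|_2\le CN^{-2}\|h\|_{H^1}$. In particular $\eps:=u\,R(|u|^2)$ satisfies $\|\eps\|_2\lesssim N^{-1/2}$.
\item[(ii)] The kernel $m=m_v$ lies in $H^2(\bR^6)$, is $C^1$ in time with values in $L^2(\bR^6)$, and
\[
\|m\|_2+\|\dot m\|_2+\sup_x\|m_x\|_2+\|\nabla_xm\|_\op+\|\Delta m-U\sigma_v\|_2\lesssim1 .
\]
\item[(iii)] At $t=0$ we have $|k_0-\eta|\le C|\ph\otimes\ph|$ and $\|\nabla_x(k_0-\eta)\|_2\le C$.
\end{itemize}
\end{lemma}

We now introduce the time-dependent fields
\[
b_x=a_x-u(x)=W(u)a_xW^*(u),\qquad d_{xy}=a_xa_y-(1-\omega(x-y))u(x)u(y)
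\]
and, writing $\av{\cdot}$ for the expectation in a unit vector $\Psi$, the non-negative quadratic forms
\begin{gather*}
\av{\cM_t}=\int dx\,\|b_x\Psi\|^2,\qquad
\av{\cV_t}=\frac12\int dxdy\,V_N\|d_{xy}\Psi\|^2,\\
\av{\cK_t}=\int dx\,\big\|\big(\nabla_xb_x-b^*(\nabla_x\eta_x)\big)\Psi\big\|^2 .
\end{gather*}
The size of the fluctuations will be measured by
\begin{equation}\label{eq:X}
\cX_t=\cK_t+\cV_t+\cM_t+\frac{(\cN-N)^2}N+1 .
\end{equation}
For fixed $N$ and $t$ this is a bounded form on $\cQ$. Since $\cM_t=W(u)\cN W^*(u)$, the relations \eqref{eq:a} hold with $b,\cM_t$ in place of $a,\cN$. Consequently
\begin{equation}\label{eq:B}
B(m):=\int dxdy\,\ol m(x,y)\,b_xb_y\qquad\text{satisfies}\qquad
|\av{B(m)}|\le\|m\|_2\av{\cM_t+1},
\end{equation}
because $\av{B(m)}=\int dx\,\av{b^*(m_x)\Psi,b_x\Psi}$. The observable described in the introduction is
\[
A_v=2b(v)+B(m_v).
\]
The next theorem contains all that we need to know about the many-body Hamiltonian. It is proved in Section \ref{sec:key}.

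\begin{thm}\label{thm:key}
Let $\Psi\in\cD$ be a unit vector, and let $\av\cdot_t$ denote the expectation in $e^{-i\cH_Nt}\Psi$. Then
\begin{equation}\label{eq:key1}
\av{\cH_N}_t-N\cE(\ph)-2\Re\av{b(i\dot u)}_t=\av{\cK_t+\cV_t}_t+O(\av{\cM_t+1}_t).
\end{equation}
Moreover, for $v=u$ and for $v=i\dot u$, the function $t\mapsto\av{A_v}_t$ is $C^1$ and
\begin{equation}\label{eq:key2}
\Big|\frac d{dt}\Re\av{A_v}_t\Big|\lesssim\av{\cX_t}_t .
\end{equation}
\end{thm}

\section{Growth of the fluctuations}

\begin{thm}\label{thm:growth}
There are $C,c_1,c_2>0$, depending only on $V$ and $\|\ph\|_{H^4}$, such that for every unit vector $\Psi\in\cQ$ and all $t$ and $N$
\[
\av{\cX_t}_t\le C\exp(c_1\exp(c_2|t|))\,\av{\cX_0}_0 .
\]
\end{thm}

\begin{proof}
By density we may assume $\Psi\in\cD$. Set
\[
E(t)=\av{\cH_N}_t-N\cE(\ph)-\Re\av{A_{i\dot u}}_t,\qquad
F(t)=\av{\cN}_t-N-\Re\av{A_u}_t+1 .
\]
Since $\cN=\cM_t+b(u)+b^*(u)+N$, we have $F(t)=\av{\cM_t+1}_t-2\Re\av{B(\eta)}_t$. From \eqref{eq:B} and $\|\eta\|_2\le1/4$ we get
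\[
\tfrac12\av{\cM_t+1}_t\le F(t)\le\tfrac32\av{\cM_t+1}_t .
\]
Fix $\tau>0$. By Theorem \ref{thm:key}, \eqref{eq:B}, Lemma \ref{lm:ker} (ii) and the conservation of $\cH_N$ and $\cN$, there is a constant $L=C\sup_{|t|\le\tau}\|\ph_t\|_{H^4}^p\geq 1$ such that, for $|t|\le\tau$,
\[
|E(t)-\av{\cK_t+\cV_t}_t|\le L\av{\cM_t+1}_t,\qquad|\dot E(t)|,\ |\dot F(t)|\le L\av{\cX_t}_t .
\]
Consider $G(t)=E(t)+4LF(t)+N^{-1}\av{(\cN-N)^2}_t$, whose last term is constant in time. The preceding bounds give
\[
\av{\cX_t}_t\le G(t)\le7L\av{\cX_t}_t,\qquad|\dot G(t)|\le5L^2G(t).
\]
By Gronwall's lemma,
\begin{equation}\label{eq:gron}
\av{\cX_t}_t\le7L\,e^{5L^2|t|}\av{\cX_0}_0 .
\end{equation}
The claim follows by taking $\tau=|t|$ and using Proposition \ref{prop:GP}.
\end{proof}

\section{Proof of the main theorem}

In this section constants may also depend on $D$. We first check that the initial data have bounded fluctuations.

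\begin{proposition}\label{prop:init}
If the unit vector $\psi$ satisfies \eqref{eq:ass}, then $\Psi=W(\sqrt N\ph)T(k_0)\psi$ belongs to $\cQ$ and $\av{\Psi,\cX_0\Psi}\le C$.
\end{proposition}

\begin{proof}
All objects are taken at $t=0$. We write $k=k_0$, $W=W(u)$, $T_s=T(sk)$ and $\psi_s=T_s\psi$ for $0\le s\le1$, so that $\Psi=W\psi_1$. Lemma \ref{lm:ker} (ii), (iii) and Lemma \ref{lm:T} give
\begin{equation}\label{eq:in0}
\begin{gathered}
\|k\|_2+\sup_x\|k_x\|_2+\|\nabla_xk\|_\op\le C,\\
\|(\cN+1)^{1/2}\psi_s\|\le C,\qquad\|\cN\psi_s\|\le C\sqrt N .
\end{gathered}
\end{equation}
Since $W^*\cM_0W=\cN$ and $W^*(\cN-N)W=\cN+a(u)+a^*(u)$, it follows that $\av{\cM_0}\le C$ and $\av{(\cN-N)^2}\le CN$.

To treat $\cK_0$ and $\cV_0$, we differentiate $T_s^*(a_x-s\,a^*(k_x))T_s$ and $T_s^*(a_xa_y-s\,k(x,y))T_s$ with respect to $s$, using \eqref{eq:S}. Integrating back, we find
\begin{align}
(a_x-a^*(k_x))\psi_1&=T_1a_x\psi-\int_0^1ds\,s\,T_{1-s}\int dy\,k(x,y)\,a(k_y)\psi_s,\label{eq:in1}\\
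(a_xa_y-k(x,y))\psi_1&=T_1a_xa_y\psi+\int_0^1ds\,T_{1-s}\big(a^*(k_x)a_y+a^*(k_y)a_x\big)\psi_s .\label{eq:in2}
\end{align}
These are identities between $\cF$-valued $L^2$-functions. Lemma \ref{lm:T} justifies the differentiation when $\psi$ has finitely many particles, and shows that both sides are continuous in $\psi\in D(\cN)$.

Applying $\nabla_x$ to \eqref{eq:in1} and using \eqref{eq:a}, we obtain
\[
\Big(\int dx\,\|\nabla_x(a_x-a^*(k_x))\psi_1\|^2\Big)^{1/2}
\le\av{\psi,\cH_N\psi}^{1/2}+\|\nabla_xk\|_\op\|k\|_2\sup_s\|\cN^{1/2}\psi_s\|\le C .
\]
Replacing $k$ by $\eta$ changes the left side by at most $\|\nabla_x(k-\eta)\|_2\|(\cN+1)^{1/2}\psi_1\|\le C$. Hence $\av{\cK_0}\le C$.

Next, $\|a^*(k_x)a_y\psi_s\|\le C\|a_y\cN^{1/2}\psi_s\|$ by \eqref{eq:a} and \eqref{eq:in0}. Therefore \eqref{eq:in2} gives
\[
\int dxdy\,V_N\|(a_xa_y-k(x,y))\psi_1\|^2\le C\av{\psi,\cH_N\psi}+C\|V_N\|_1\sup_s\|\cN\psi_s\|^2\le C .
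\]
We have
\[
W^*d_{xy}W=(a_xa_y-k(x,y))+(k-\eta)(x,y)+u(x)a_y+u(y)a_x .
\]
By Lemma \ref{lm:ker} (iii), the last three terms contribute at most $C\|V_N\|_1(1+\|u\|_\infty^2\|\cN^{1/2}\psi_1\|^2)\le C$ to $\av{\cV_0}$. Hence $\av{\cV_0}\le C$.

Finally, $\Psi\in D(\cN)$, and the finiteness of $\av{\cK_0}$ and $\av{\cV_0}$ shows that $\nabla_xa_x\Psi$ and $V_N^{1/2}a_xa_y\Psi$ are square integrable. Thus $\Psi\in\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Psi_t=e^{-i\cH_Nt}\Psi$, with $\Psi$ as in Proposition \ref{prop:init}. Consider the vectors $\xi(x)=a_x\Psi_t$ and $\zeta(x)=u_t(x)\Psi_t$ in $L^2(\bR^3)\otimes\cF$. They satisfy $\|\zeta\|^2=N$ and $\|\xi-\zeta\|^2=\av{\cM_t}_t$. The partial traces over $\cF$ of the orthogonal projections onto $\xi$ and $\zeta$ are $\Gamma^{(1)}_{N,t}$ and $|\ph_t\rangle\langle\ph_t|$. The difference of these two projections has trace norm $2\operatorname{dist}(\zeta,\mathbb C\xi)/\|\zeta\|$, and a partial trace does not increase the trace norm. Hence
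\[
\tr\Big|\Gamma^{(1)}_{N,t}-|\ph_t\rangle\langle\ph_t|\Big|\le\frac{2\|\xi-\zeta\|}{\|\zeta\|}\le\frac{2\av{\cX_t}_t^{1/2}}{N^{1/2}} .
\]
Theorem \ref{thm:growth} and Proposition \ref{prop:init} now give \eqref{eq:main}.
\end{proof}

\section{Key bounds on the energy and on the observables $A_v$}\label{sec:key}

It remains to prove Theorem \ref{thm:key}. We omit the index $t$; thus $\Psi\in\cD$ now denotes the evolved state. Integrals without differentials are over all the variables $x,y$ that appear. We will use the two decompositions
\begin{align}
V_N\,a_xa_y&=V_N\,d_{xy}+U\,u(x)u(y),\label{eq:d}\\
a_xa_y&=b_xb_y+u(x)b_y+u(y)b_x+u(x)u(y).\label{eq:aa}
\end{align}

\subsection{Analysis of the energy}

We complete the square in the interaction, and then insert \eqref{eq:aa}:
\begin{equation}\label{eq:pot}
\begin{split}
\frac12\int V_N\|a_xa_y\Psi\|^2
&=\av\cV+\Re\int U\,\ol u(x)\ol u(y)\av{a_xa_y}-\frac12\int U(1-\omega)|u\otimes u|^2\\
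&=\av\cV+\Re\av{B(U\,u\otimes u)}+2\Re\av{b(u\,(U*|u|^2))}\\
&\qquad+\frac12\int U(1+\omega)|u\otimes u|^2 .
\end{split}
\end{equation}
Next we expand the square in $\cK$. Using \eqref{eq:a}, an integration by parts and the symmetry of $\eta$, we find
\[
\av\cK=\int\|\nabla_xb_x\Psi\|^2+\Re\av{B(\Delta\eta)}-\frac12\av{\eta,\Delta\eta}+\int\|b(\nabla_x\eta_x)\Psi\|^2 .
\]
By Lemma \ref{lm:ker} (ii) with $v=u$, the last term is $O(\av\cM)$, and $\Delta\eta$ can be replaced by $U\,u\otimes u$ with an error $O(\av{\cM+1})$. Since $a_x=b_x+u(x)$, we obtain
\begin{equation}\label{eq:kin}
\begin{split}
\int\|\nabla_xa_x\Psi\|^2
&=\av\cK-\Re\av{B(U\,u\otimes u)}+2\Re\av{b(-\Delta u)}\\
&\qquad+\|\nabla u\|_2^2-\frac12\int U\omega|u\otimes u|^2+O(\av{\cM+1}).
\end{split}
\end{equation}
We add \eqref{eq:pot} and \eqref{eq:kin}. The terms containing $B$ cancel. The linear terms add up to $2\Re\av{b(i\dot u+\eps)}$, and the constants add up to
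\[
\|\nabla u\|_2^2+\frac12\av{|u|^2,U*|u|^2}=N\cE(\ph)+\frac12\av{|u|^2,R(|u|^2)} .
\]
By Lemma \ref{lm:ker} (i), the last term is $O(1)$ and $\av{b(\eps)}=O(\av{\cM+1})$. This proves \eqref{eq:key1}.

\subsection{The time derivative of $A_v$}

Write $m=m_v$, $\sigma=\sigma_v$ and $\delta(A)=i\partial_tA+[A,\cH_N]$. The operator $A_v$ preserves $\cD$, and it is $C^1$ in time as a bounded operator on the vectors with at most $n$ particles, for every $n$. Therefore $\av{A_v}$ is $C^1$, and
\[
\frac d{dt}\Re\av{A_v}=\Im\av{\delta(A_v)} .
\]
The canonical commutation relations and the equation for $u$ give
\[
\delta(b_x)=-\Delta_xb_x+J_x,\qquad J_x=\int dy\,V_N(x-y)\,a_y^*a_xa_y-\kappa|u(x)|^2u(x).
\]
Since $\delta$ obeys the Leibniz rule and $[b_x,J_y]=V_N\,a_xa_y$, we also have
\[
\delta(b_xb_y)=-\Delta\,b_xb_y+J_xb_y+J_yb_x+V_N\,a_xa_y .
\]
When applied to $\Psi\in\cD$, each term in these two identities is an $\cF$-valued $L^2$-function. Integrating against $2\ol v$ and $\ol m$, we get
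\begin{equation}\label{eq:dA}
\begin{split}
\delta(A_v)&=-2b(i\dot v+\Delta v)-B(i\dot m+\Delta m)+2\int J_x\,b(m_x)\\
&\qquad+\Big[2\int\ol v(x)J_x+\int V_N\,\ol m\,a_xa_y\Big].
\end{split}
\end{equation}
In the first term of the bracket we write $a_y^*=b_y^*+\ol u(y)$. The part with $\ol u(y)$ equals $\int V_N\ol\sigma\,a_xa_y$. It combines with the second term, because $V_N(\sigma+m)=U\sigma$. This replacement of $V_N$ by $U$ is the purpose of the pair term in $A_v$. Using \eqref{eq:d} and \eqref{eq:aa}, the bracket becomes
\begin{align*}
&2\int V_N\,\ol v(x)\,b_y^*a_xa_y+\int U\ol\sigma\,a_xa_y-2\kappa\av{v,|u|^2u}\\
&\qquad=2\int V_N\,\ol v(x)\,b_y^*d_{xy}+2b^*\big(u\,(U*(\ol vu))\big)\\
&\qquad\qquad+B(U\sigma)+2b\big(v\,(U*|u|^2)+u\,(U*(v\ol u))\big)+2\av{v,\eps}.
\end{align*}
Since $\Im\av{b^*(g)}=-\Im\av{b(g)}$, the linear terms here and the first term of \eqref{eq:dA} together contribute $2\Im\av{b(\rho)}$, where
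\begin{align*}
\rho&=-i\dot v-\Delta v+v\,(U*|u|^2)+u\,\big(U*(v\ol u-\ol vu)\big)\\
&=v\,R(|u|^2)+u\,R(v\ol u-\ol vu).
\end{align*}
The second equality is the linearized equation \eqref{eq:lin}. We have obtained the exact identity
\begin{equation}\label{eq:five}
\begin{split}
\frac d{dt}\Re\av{A_v}=\Im\Big[&2\av{v,\eps}+2\av{b(\rho)}+\av{B(U\sigma-\Delta m-i\dot m)}\\
&+2\int V_N\,\ol v(x)\av{b_y\Psi,d_{xy}\Psi}+2\int\av{J_x\,b(m_x)}\Big].
\end{split}
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm:key}}

By \eqref{eq:lin} and Lemma \ref{lm:ker} (i), we have $|\av{v,\eps}|\lesssim1$ and $\|\rho\|_2\lesssim N^{-1/2}$. Together with \eqref{eq:B} and Lemma \ref{lm:ker} (ii), this shows that the first three terms in \eqref{eq:five} are $O(\av{\cM+1})$. By Cauchy-Schwarz, the fourth term is at most
\[
C\|v\|_\infty\|V_N\|_1^{1/2}\av\cM^{1/2}\av\cV^{1/2}\lesssim\av{\cM+\cV}.
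\]
In the fifth term we use \eqref{eq:d} to write
\[
J_x=\int dy\,V_N\,a_y^*d_{xy}+\int dy\,U\,u(x)u(y)\,b_y^*+\eps(x).
\]
By \eqref{eq:a} and Young's inequality, the last two summands contribute at most
\[
2\|u\|_\infty^2\|U\|_1\|m\|_2\av\cM+2\|\eps\|_2\|m\|_2\av\cM^{1/2}\lesssim\av{\cM+1}.
\]
In the first summand, $d_{xy}$ commutes with $b(m_x)$. As $\sup_x\|m_x\|_2\lesssim1$, its contribution is at most
\begin{equation}\label{eq:last}
2\int V_N\,\|b^*(m_x)a_y\Psi\|\,\|d_{xy}\Psi\|
\lesssim\av\cV+\frac1N\int\|(\cM+1)^{1/2}a_y\Psi\|^2 .
\end{equation}
To bound the last integral we use the fluctuations of the conserved quantity $\cN$, an idea which appears in a different form in \cite[Proposition 4.2]{BOS}. Since $b_x$ commutes with $a_y$,
\[
\int\|(\cM+1)^{1/2}a_y\Psi\|^2=\int\|\cN^{1/2}b_x\Psi\|^2+\av\cN,\qquad\av\cN\le2N+2\av\cM .
\]
Let $\theta(n)=\max(n-2N,0)$. This function is non-decreasing, and it satisfies $n\le2N+\theta(n)$ and $(n+N)\theta(n)\le3(n-N)^2$. Inserting $b_x=a_x-u(x)$ in the part containing $\theta$, we find
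\[
\int\|\cN^{1/2}b_x\Psi\|^2\le2N\av\cM+2\av{\cN\theta(\cN-1)+N\theta(\cN)}\le2N\av\cM+6\av{(\cN-N)^2}.
\]
Hence \eqref{eq:last} is $O(\av\cX)$. This proves \eqref{eq:key2} and completes the proof of Theorem \ref{thm:key}. \qed

\appendix

\section{Regularity for the Gross-Pitaevskii equation}\label{app:GP}

We use three standard facts.
\begin{itemize}
\item[(a)] For $a_0\ge0$ and $\ph\in H^1(\bR^3)$, equation \eqref{eq:GP} has a unique solution in $C(I;H^1)$ on every interval $I\ni0$. It conserves the $L^2$-norm and $\cE$; see \cite{C}.
\item[(b)] If $i\partial_tg=-\Delta g+h$ on $I\times\bR^3$ and $t_0\in I$, then $\|g\|_{L^2(I;L^6)}\le C(\|g(t_0)\|_2+\|h\|_{L^2(I;L^{6/5})})$; see \cite{KT}.
\item[(c)] $\|gh\|_{H^4}\le C(\|g\|_\infty\|h\|_{H^4}+\|g\|_{H^4}\|h\|_\infty)$; see \cite[Appendix A]{T}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:GP}]
By (a), $\sup_t\|\ph_t\|_{H^1}\le C$, and so $\||\ph_t|^2\ph_t\|_{W^{1,6/5}}\le C\|\ph_t\|_6^2\|\ph_t\|_{H^1}\le C$. Apply (b) to $\ph_t$ and $\nabla\ph_t$. Since $W^{1,6}\subset L^\infty$, we get $\int_Idt\,\|\ph_t\|_\infty^2\le C$ on every interval $I$ of length one. As $H^4$ is an algebra, a contraction argument shows that the solution is continuous in $H^4$ for as long as its $H^4$-norm stays bounded. Duhamel's formula and (c) give
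\[
\|\ph_t\|_{H^4}\le\|\ph\|_{H^4}+C\Big|\int_0^tds\,\|\ph_s\|_\infty^2\|\ph_s\|_{H^4}\Big|,
\]
and Gronwall's lemma yields $\|\ph_t\|_{H^4}\le Ce^{K|t|}$.
\end{proof}

\section{Properties of the correlation kernels}\label{app:ker}

The solution $f$ of \eqref{eq:scat} is radial and satisfies $0\le f\le1$; see \cite[Appendix C]{LSSY}. Thus $w=(8\pi|\cdot|)^{-1}*(Vf)$ is the potential of a non-negative radial charge. Newton's theorem gives $w(x)\le a_0/|x|$ and $|\nabla w(x)|\le a_0/|x|^2$, that is,
\begin{equation}\label{eq:w}
0\le Nw_N(x)\le\frac{a_0}{|x|},\qquad N|\nabla w_N(x)|\le\frac{a_0}{|x|^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:ker}]
By \eqref{eq:w} and Young's inequality,
\[
\|\eta\|_2^2\le\|N\omega\|_2^2\,\|\ph_t\|_4^4\le8\pi a_0^2\,r\,\|\ph_t\|_4^4\le2a_0r\,\cE(\ph).
\]
We fix $r$ so small that this is at most $1/16$. The scattering equation $-2\Delta w_N=V_N(1-w_N)$ gives
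\[
2\Delta\omega+U=(1-\chi)V_N+4\nabla\chi\cdot\nabla w_N+2w_N\Delta\chi ,
\]
and $\|(1-\chi)V_N\|_2^2\le N\int_{|x|\ge Nr}V^2\le N^{-2}r^{-3}\int|x|^3V^2$. With \eqref{eq:w} we conclude that
\begin{equation}\label{eq:om}
\|\omega\|_2+\|\nabla\omega\|_1+\||x|\nabla\omega\|_2+\|2\Delta\omega+U\|_2\le C/N .
\end{equation}

(i) We have $0\le\int U-\kappa=\int V_N(1-\chi)w_N\le CN^{-2}$. Moreover,
\[
\Big\|U*h-h\int U\Big\|_2\le\|\nabla h\|_2\int dz\,|z|V_N(z)\le CN^{-2}\|\nabla h\|_2 .
\]
The bound on $\eps$ follows from $\|u\|_\infty\lesssim\sqrt N$ and $\||u|^2\|_{H^1}\lesssim N$.

(ii) For a kernel $g$ let $\|g\|_*=\sup_z\|g(\cdot+z,\cdot)\|_{L^2(\bR^3)}$, so that $\|h(x-y)g(x,y)\|_2\le\|h\|_2\|g\|_*$. Write $\sigma=\sigma_v$. H\"older's inequality, \eqref{eq:lin} and the embedding $H^2\subset L^\infty\cap W^{1,4}$ show that
\[
\|\sigma\|_\infty+\|\dot\sigma\|_*+\sum_{|\alpha|\le2}\|\partial^\alpha\sigma\|_*\lesssim N .
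\]
Also, $\sigma$ is $C^1$ in time for the norm $\|\cdot\|_*$, because $v\in C^1(\bR;L^2)$ and $u\in C^1(\bR;L^\infty)$. With \eqref{eq:om}, this gives the time regularity of $m$ and the bounds on $\|m\|_2$, $\|\dot m\|_2$ and $\sup_x\|m_x\|_2$. By Young's inequality,
\[
\|\nabla_xm\|_\op\le\|\nabla\omega\|_1\|\sigma\|_\infty+\|\omega\|_2\|\nabla_x\sigma\|_*\lesssim1 .
\]
Finally, with $g=(\nabla_x-\nabla_y)\sigma$,
\[
U\sigma-\Delta m=(2\Delta\omega+U)\sigma+\omega\,\Delta\sigma+2\nabla\omega\cdot g .
\]
The first two terms are $O(1)$ in $L^2$ by \eqref{eq:om}. Since $\sigma$ is symmetric, $g$ vanishes on the diagonal $x=y$. Hence $\|g(\cdot+z,\cdot)\|_2\le|z|\,\|\nabla_xg\|_*\lesssim N|z|$, and the $L^2$-norm of the third term is $O(N\||z|\nabla\omega\|_2)=O(1)$. As $U\sigma\in L^2$, this also shows that $m\in H^2(\bR^6)$.

(iii) At $t=0$ we have $(k_0-\eta)(x,y)=-h(x-y)\ph(x)\ph(y)$ with $h=N(1-\chi)w_N$. By \eqref{eq:w}, $\|h\|_\infty+\|\nabla h\|_\infty\le C$, which gives both bounds.
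\end{proof}

\end{document}
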